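\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assp}{Assumption}
\theoremstyle{definition}
\newtheorem{expl}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{First-order Wasserstein approximation of the invariant measure of McKean--Vlasov equations with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

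\begin{document}
\maketitle

\begin{abstract}
We study the truncated Euler--Maruyama scheme, with step size $h$ and $M$ particles, for dissipative McKean--Vlasov equations with superlinear coefficients. Cui, Li, Liu and Wang proved that the one-particle marginal of its invariant measure converges in the $L^q$-Wasserstein distance with order $1/2$ in $h$. We prove that the order is $1$ when the noise is elliptic and sufficiently many moments exist. There is no logarithmic loss, and the drift and diffusion need only be locally Lipschitz in space. If the coefficients are regular to second order in the measure variable, the total error is $O(h+1/M)$, even when the diffusion depends on the measure. Examples show that both bounds are attained and that order $1/2$ cannot be improved for degenerate noise.

\medskip\noindent
\emph{Keywords:} McKean--Vlasov equation; truncated Euler--Maruyama scheme; invariant measure; Wasserstein distance; sharp propagation of chaos.
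\end{abstract}

\section{Introduction}

A McKean--Vlasov stochastic differential equation (MV-SDE)
\begin{equation}\label{mv}
\dd X_t=f(X_t,\Law(X_t))\,\dd t+g(X_t,\Law(X_t))\,\dd B_t
\end{equation}
describes a typical member of a large interacting population. Its invariant measure $\mu^*$ is seldom explicit. To compute it, one replaces the law by the empirical measure of $M$ particles, discretizes time with a step $h$, and runs the resulting chain to equilibrium. This paper concerns the distance between $\mu^*$ and the equilibrium law $\nu^{h,M}$ of one numerical particle.

For superlinear coefficients, Cui, Li, Liu and Wang \cite{CLLW} introduced a truncated Euler--Maruyama (TEM) scheme and proved, under dissipativity and polynomial Lipschitz conditions, that
\begin{equation}\label{old}
\W_q(\nu^{h,M},\mu^*)\le C\big(h^{1/2}+\Upsilon_M^{1/q}\big).
\end{equation}
Here $\Upsilon_M\ge M^{-1/2}$ is the Fournier--Guillin rate \cite{FG} for empirical measures. Related long-time results for Euler-type particle schemes are in \cite{Soni,WW,ZS}. The bound \eqref{old} comes from driving the equation and the scheme by the same Brownian motion. For multiplicative noise this coupling is in general limited to order $1/2$.

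Better rates in $h$ are known for classical SDEs. For elliptic equations with $C^2$ coefficients, Alfonsi, Jourdain and Kohatsu-Higa \cite{AJK} obtained the rate $h\sqrt{\log(1/h)}$ in $\W_q$ on a finite horizon. For invariant measures and smooth coefficients, first order up to a logarithm is known in $\W_1$; see Pag\`es and Panloup \cite{PP} and, for superlinear equations, Liu, Wang, Wu and Zhang \cite{LWWZ}. Recently Pedrotti and Whalley \cite{PW} proved an $O(h)$ bound in $\W_2$ for the unadjusted Langevin algorithm with a strongly convex potential whose gradient is only Lipschitz. In their setting the noise is additive and the dynamics is reversible.

In the particle number, weak errors of order $1/M$, and $h+1/M$ after discretization, are known on finite horizons for smooth coefficients \cite{CST,FS}. Sharp propagation of chaos in continuous time has been proved by entropy methods; see \cite{La,LL,AL} and, for non-constant diffusion, \cite{GGP}. To our knowledge, no first-order $\W_q$ bound with $q\ge2$ was available for the invariant measure under general Lipschitz multiplicative noise, even without interaction.

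Our contributions are the following.
\begin{itemize}
\item For elliptic noise we prove (Theorem \ref{main1})
\[
\W_q(\nu^{h,M},\mu^*)\le C(h+\epsilon_{M,q}),
\]
where $\epsilon_{M,q}\le C\Upsilon_M^{1/q}$ is the $\W_2$ error of $M$ independent samples from $\mu^*$. The scheme and the regularity of the coefficients are those of \cite{CLLW}.
\item Under a second-order condition in the measure variable we prove (Theorem \ref{main2})
\[
\W_q(\nu^{h,M},\mu^*)\le C(h+M^{-1}).
\]
The diffusion may be superlinear, non-differentiable in space, and dependent on the measure.
\item We give matching lower bounds for both estimates. We also show that, without ellipticity, the term $h^{1/2}$ in \eqref{old} is optimal even for smooth coefficients.
\end{itemize}
Both theorems require a sufficiently large moment exponent $p$. The threshold does not depend on the dimension, but we have not optimized it, and we do not claim the whole range of $p$ treated in \cite{CLLW}. The results concern laws and do not improve the pathwise error.

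The main construction is a measure $\mu_h$, at distance $O(h)$ from $\mu^*$, which one Euler step preserves up to an error of size $h^{3/2}$ with conditional mean of size $h^2$. As in Milstein's convergence theorem \cite{MT}, such local errors give order one. Two integrations by parts turn the third-order defect caused by multiplicative noise into a defect of drift type. We then remove this defect by a discrete Poisson corrector. The use of such a corrector, and in essence its multiplier, appear in \cite{PW}. Re-coupling the Gaussian increments of a non-degenerate scheme is an idea of Davie \cite{Da}. The proof of the rate $1/M$ uses Efron--Stein resampling and a discrete form of coupling by change of measure \cite{W11}.

Section \ref{s2} collects the assumptions and tools. Section \ref{s3} proves a contraction estimate for the scheme, and Section \ref{s4} constructs $\mu_h$. The main theorems are proved in Section \ref{s5}, and Section \ref{s6} contains the examples.

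\section{Notations and Preliminaries}\label{s2}

We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\cdot\|_r$ for the norm of $L^r(\PP)$, and a colon for the contraction of tensors. Repeated coordinate indices are summed. The space $\cP_r$ of probability measures on $\R^d$ with finite $r$th moment carries the Wasserstein distance $\W_r$. The standard Gaussian measure is denoted by $\gamma$. Probability spaces are enlarged when couplings have to be glued, and optimal couplings that depend on a parameter are chosen measurably \cite[Corollary 5.22]{Vi}.

In \eqref{mv}, $B$ is an $m$-dimensional Brownian motion, $f:\R^d\times\cP_2\to\R^d$ and $g:\R^d\times\cP_2\to\R^{d\times m}$. The inequalities below are required for all $x,y\in\R^d$ and $\mu,\nu\in\cP_2$. The first three assumptions are those under which \eqref{old} is proved.

\begin{assp}\label{A1}
For some $\alpha\ge0$ and $L>0$,
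\[
|f(x,\mu)-f(y,\nu)|\le L(1+|x|^\alpha+|y|^\alpha)|x-y|+L\W_2(\mu,\nu).
\]
\end{assp}

\begin{assp}\label{A2}
For some $p\ge2$, $\lambda_1>\lambda_2\ge0$ and $L_0\geq0$,
\[
2x\cdot f(x,\mu)+(p-1)|g(x,\mu)|^2\le-\lambda_1|x|^2+\lambda_2\mu(|\cdot|^2)+L_0.
\]
\end{assp}

\begin{assp}\label{A3}
For some $p_0>2$ and $\bar\lambda_1>\bar\lambda_2\ge0$,
\[
2(x-y)\cdot(f(x,\mu)-f(y,\nu))+(p_0-1)|g(x,\mu)-g(y,\nu)|^2\le-\bar\lambda_1|x-y|^2+\bar\lambda_2\W_2^2(\mu,\nu).
\]
\end{assp}

\begin{assp}\label{A4}
For some $\underline a>0$, $\ g(x,\mu)g(x,\mu)^T\ge\underline aI_d$.
\end{assp}

Assumptions \ref{A1}--\ref{A4} are in force except in Section \ref{s6}. Constants $C$ may depend on the coefficients, the dimensions and the exponents, but never on $h$, $M$ or time. Assumptions \ref{A1} and \ref{A3} give
\begin{equation}\label{glip}
|g(x,\mu)-g(y,\nu)|^2\le C(1+|x|^\alpha+|y|^\alpha)|x-y|^2+C\W_2^2(\mu,\nu).
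\end{equation}
Under Assumptions \ref{A1}--\ref{A3}, equation \eqref{mv} has a unique invariant measure $\mu^*\in\cP_p$; see \cite[Section 5.2]{CLLW} and \cite{W18}. Set
\[
b=f(\cdot,\mu^*),\qquad\sigma=g(\cdot,\mu^*),\qquad a=\sigma\sigma^T,\qquad\Lambda(x)=(1+|x|)^{\alpha+2}.
\]
The functions $b,\sigma,a$ and their a.e.\ gradients are bounded by $C\Lambda$. The next lemma is derived from classical elliptic estimates in Appendix \ref{app}.

\begin{lemma}\label{score}
The measure $\mu^*$ has a positive continuous density $\rho$. For every $s\in[2,\infty)$ we have $\rho\in W^{1,s}_{\rm loc}$ and $\mu^*(|\nabla\log\rho|^s)\le C\mu^*(\Lambda^{3s/2})$.
\end{lemma}

We need three standard transport estimates.

\begin{lemma}\label{tr}
Let $r\ge2$.
\begin{itemize}
\item[(i)] Let $t\mapsto\Law(Z_t)\in\cP_r$ be weakly continuous, with $\frac{\dd}{\dd t}\E\phi(Z_t)=\E[G_t\cdot\nabla\phi(Z_t)]$ for $\phi\in C_c^\infty$. Then $\W_r(\Law(Z_0),\Law(Z_1))\le\int_0^1\|\E[G_t|Z_t]\|_r\,\dd t$.
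\item[(ii)] $\W_r^r(\mu,\nu)\le2^{r-1}\int|y|^r\,|\mu-\nu|(\dd y)$.
\item[(iii)] If $\gamma(u)=0$ and $|u|\le1/2$, then $\W_r(\gamma,(1+u)\gamma)\le C\|u\|_{L^r(\gamma)}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) see \cite[Theorem 8.3.1]{AGS}, and for (ii) see \cite[Theorem 6.15]{Vi}. For (iii), let $P_t$ be the Ornstein--Uhlenbeck semigroup and $v=\int_0^\infty\nabla P_tu\,\dd t$. Then $\gamma(u\phi)=\gamma(v\cdot\nabla\phi)$. Mehler's formula gives $\|\nabla P_tu\|_{L^r(\gamma)}\le C(e^{2t}-1)^{-1/2}\|u\|_{L^r(\gamma)}$. Apply (i) to the curve $(1+tu)\gamma$, whose velocity is $v/(1+tu)$.
\end{proof}

Polynomial weights are handled by the following convention. A random variable is \emph{tame} if its $L^{p/N}$ norm is bounded uniformly in $h$ and $M$, for some $N$ depending only on $\alpha$. Sums and products of tame variables are tame, and so is $\Lambda(x)$ if $x$ is tame. If $X\sim\mu^*$, then $X$ and $\nabla\log\rho(X)$ are tame. We write $\mathcal O(\delta)$ for $\delta$ times a tame variable.

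Each proof uses finitely many moments of finitely many tame variables. The phrase ``for $p$ large'' means that $p\ge p_*$, where $p_*$ makes these moments bounded. The number $p_*$ depends only on $\alpha$, $p_0$, the parameter $\kappa$ below, and the exponent $q$ or $r$ in the statement.

\section{TEM Scheme and Contractivity}\label{s3}

Fix $\kappa\in(0,1/2)$ and radii $R_h$ with $C^{-1}h^{-\kappa/\alpha}\le R_h\le Ch^{-\kappa/\alpha}$. If $\alpha=0$, take $R_h=\infty$. Let $\pi$ be the projection onto the centered ball of radius $R_h$, and put
\[
\Phi(x,\mu,w)=\pi x+hf(\pi x,\mu)+g(\pi x,\mu)w.
\]
With independent increments $w^i_k\sim N(0,hI_m)$, the TEM scheme is
\begin{equation}\label{tem}
Y^i_{k+1}=\Phi(Y^i_k,\cL_k,w^i_k),\qquad\cL_k=\frac1M\sum_{j=1}^M\delta_{\pi Y^j_k},\qquad1\le i\le M.
\end{equation}
For $\kappa<1/3$ this is the scheme in \eqref{old}, our $Y^i_k$ being $\bar Y^{i,M}_{t_k}$ in \cite{CLLW}. For tame $x$ and $p$ large,
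\begin{equation}\label{trunc}
\|\Lambda(x)\mathbf 1_{\{|x|>R_h\}}\|_r\le Ch^2\big\|\Lambda(x)|x|^{2\alpha/\kappa}\big\|_r\le Ch^2.
\end{equation}
Hence inserting or removing $\pi$ at a tame point costs $O(h^2)$.

Given a $\sigma$-field $\cG$, we measure a local error $e$ by
\[
[e]_r=h^{-1/2}\|e\|_r+h^{-1}\|\E[e|\cG]\|_r.
\]
Fix numbers $\bar\lambda_2<\beta_2<\beta_1<\bar\lambda_1$ and $\lambda_2<\beta_2'<\beta_1'<\lambda_1$.

\begin{lemma}\label{contr}
Let $2\le r<p_0$. Let $x,y,\mu,\nu$ be $\cG$-measurable, let $w\sim N(0,hI_m)$ be independent of $\cG$, and let $e\in L^r$. For small $h$,
\begin{align}
\|\Phi(x,\mu,w)-\Phi(y,\nu,w)+e\|_r^2&\le(1-\beta_1h)\|x-y\|_r^2+\beta_2h\|\W_2(\mu,\nu)\|_r^2+Ch[e]_r^2,\label{c1}\\
\|\Phi(x,\mu,w)\|_p^2&\le(1-\beta_1'h)\|x\|_p^2+\beta_2'h\|\W_2(\mu,\delta_0)\|_p^2+Ch.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
We first work conditionally on $\cG$. For a fixed vector $v$ and matrix $G$, the It\^o formula and the H\"older inequality give $\frac{\dd}{\dd t}\|v+GB_t\|_r^2\le(r-1)|G|^2$. Thus
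\begin{equation}\label{hyper}
\|v+Gw\|_r^2\le|v|^2+(r-1)h|G|^2.
\end{equation}
Write $D=\pi x-\pi y$, $W=\W_2(\mu,\nu)$ and
\[
D'=\Phi(x,\mu,w)-\Phi(y,\nu,w)=D+hF+Gw.
\]
Since $|F|\le Ch^{-\kappa}(|D|+W)$ and $\kappa<1/2$, we have $h^2|F|^2=o(h)(|D|^2+W^2)$. By \eqref{hyper} and Assumption \ref{A3},
\[
\|D'\|_r^2\le(1-\bar\lambda_1h)|D|^2+\bar\lambda_2hW^2+h^2|F|^2-(p_0-r)h|G|^2.
\]
The second derivative of $\frac12\|\cdot\|_r^2$ lies between $0$ and $(r-1)\|\cdot\|_r^2$, and its first derivative at the constant $D$ is $e\mapsto D\cdot\E e$. Therefore
\[
\|D'+e\|_r^2\le\|D'\|_r^2+2D\cdot\E e+C(h|F|+\sqrt h|G|)\|e\|_r+(r-1)\|e\|_r^2.
\]
As $r<p_0$, the Young inequality bounds the right side by
\[
(1-\beta_1h)|D|^2+\beta_2hW^2+C(\|e\|_r^2+h^{-1}|\E e|^2).
\]
Removing the conditioning by the Minkowski inequality in $L^{r/2}$ gives \eqref{c1}. In the same way, \eqref{c2} follows from \eqref{hyper} with exponent $p$, Assumption \ref{A2}, and $|f(\pi x,\mu)|\le Ch^{-\kappa}(1+|\pi x|+\W_2(\mu,\delta_0))$.
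\end{proof}

\begin{cor}\label{erg}
For small $h$, the chain \eqref{tem} has a unique invariant measure, and this measure is exchangeable. Its one-particle marginal $\nu^{h,M}$ satisfies $\nu^{h,M}(|\cdot|^p)\le C$.
\end{cor}

\begin{proof}
For two solutions driven by the same noise, $\|\W_2(\cL_k,\tilde\cL_k)\|_r\le\max_i\|Y^i_k-\tilde Y^i_k\|_r$. By \eqref{c1}, the square of this maximum contracts by the factor $1-(\beta_1-\beta_2)h$ at each step. By \eqref{c2}, the solution started at $0$ has bounded $p$th moments. Hence the solutions started at $0$ at time $-n$ converge as $n\to\infty$. The limit is a stationary exchangeable solution indexed by $\mathbb Z$, and it is a function of the past noise. Its law attracts every deterministic initial condition, which gives uniqueness.
\end{proof}

\section{Stationary Coupling of One Euler Step}\label{s4}

This section involves only $b$, $\sigma$ and $\mu^*$. Let $X$ be the stationary solution of $\dd X_t=b(X_t)\dd t+\sigma(X_t)\dd B_t$. The Burkholder and H\"older inequalities for $t\le1$, and stationarity for $t\ge1$, give
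\begin{equation}\label{strong}
\|X_t-X_0-\sigma(X_0)B_t\|_{p/N}\le Ct,\qquad t\ge0,
\end{equation}
with $N=N(\alpha)$ and $p$ large. So one Euler step preserves $\mu^*$ up to $O(h)$. We shall correct $\mu^*$ to gain another half order.

\subsection{The Corrected Measure}

Call a random point $Z$ \emph{admissible} if $Z=Z^0+\mathcal O(h)$ with $Z^0\sim\mu^*$. By \eqref{strong}, $X_0+\sigma(X_0)B_{\theta h}=X_{\theta h}+\mathcal O(h)$ is admissible for every tame $\theta\ge0$ independent of $(X_0,B)$. Call a functional of $\phi\in C_c^\infty(\R^d)$ \emph{negligible} if it has the form
\begin{equation}\label{negl}
h^2\,\E[G\cdot\nabla\phi(Z)+H:\nabla^2\phi(Z)],
\end{equation}
with $Z$ admissible and $G,H$ tame, none of them depending on $\phi$. Finite sums of negligible functionals are negligible, as one sees by choosing a summand at random. The same holds for averages over a parameter when the bounds are uniform. We write $\simeq$ for equality up to a negligible functional.

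Define
\[
T_s\phi(x)=\E\phi(x+\sigma(x)B_s),\qquad Q\phi(x)=\E\phi(x+hb(x)+\sigma(x)B_h),\qquad v=b-\tfrac12\dv a,
\]
where $(\dv a)_l=\partial_ka_{kl}$.

\begin{lemma}\label{defect}
For $p$ large, $\displaystyle\ \mu^*(Q\phi-\phi)\simeq\int_0^h\mu^*\big(v\cdot(T_h-T_s)\nabla\phi\big)\,\dd s$.
\end{lemma}

\begin{proof}
For $\chi\in C_c^\infty$, $T_s\chi(x)$ is a smooth function of $(x,a(x))$, and
\begin{equation}\label{chain}
\partial_sT_s\chi=\tfrac12a_{ij}T_s\partial_{ij}\chi,\qquad
\partial_jT_s\chi=T_s\partial_j\chi+\tfrac s2\,\partial_ja_{kl}\,T_s\partial_{kl}\chi\quad\text{a.e.}
\end{equation}
All integrands below are bounded by $C_\phi\Lambda^3(1+|\nabla\log\rho|)\rho$. Hence Lemma \ref{score} and a cutoff justify the integrations by parts.

Let $\mathcal R_s$ denote any expression
\[
\mu^*(c:T_s\nabla^2\phi+s\,c':T_s\nabla^4\phi),\qquad|c|+|c'|\le C\Lambda^3(1+|\nabla\log\rho|).
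\]
With $\eta=s^{-1/2}a^{-1}\sigma B_s\sim N(0,a^{-1})$, Gaussian integration by parts gives
\[
sT_s\partial_{kl}\chi(x)=\E\big[(\eta_k\eta_l-(a^{-1})_{kl})\chi(x+\sigma B_s)\big],
\]
where $a$ and $\sigma$ are evaluated at $x$. Thus $\mathcal R_s=\E[H_s:\nabla^2\phi(X_0+\sigma(X_0)B_s)]$ with $H_s$ tame uniformly in $s$, and $\int_0^hs\mathcal R_s\,\dd s\simeq0$.

Put $V=\dv(\rho a)/(2\rho)$. Integrating by parts and using \eqref{chain},
\begin{equation}\label{d1}
\frac{\dd}{\dd s}\mu^*(T_s\phi)=-\mu^*(V\cdot T_s\nabla\phi)-\frac s4\mu^*(a_{ij}\,\partial_ja_{kl}\,T_s\partial_{ikl}\phi).
\end{equation}
Invariance of $\mu^*$ means that $\dv(\rho(b-V))=0$. Testing this equation with $T_s\phi$ gives
\begin{equation}\label{d2}
\mu^*(V\cdot T_s\nabla\phi)=\mu^*(b\cdot T_s\nabla\phi)+s\mathcal R_s.
\end{equation}

For the last term of \eqref{d1} we use the identity
\[
\int\partial_ju\,\partial_kF\,\dd x=\int\partial_ku\,\partial_jF\,\dd x.
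\]
It involves only first derivatives, and holds by approximation for locally Lipschitz $u$ and compactly supported $F\in W^{1,1}$. Take $u=a_{kl}$ and $F=\rho a_{ij}T_s\partial_{il}\phi$, with a cutoff, and expand by \eqref{chain}. The terms in which the derivative of $F$ does not fall on $\phi$ have the form $\mathcal R_s$. Hence
\begin{equation}\label{d3}
\mu^*(a_{ij}\,\partial_ja_{kl}\,T_s\partial_{ikl}\phi)
=\mu^*(\partial_ka_{kl}\,a_{ij}\,T_s\partial_{ijl}\phi)+\mathcal R_s
=2\mu^*(\dv a\cdot\partial_sT_s\nabla\phi)+\mathcal R_s.
\end{equation}
Insert \eqref{d2} and \eqref{d3} in \eqref{d1}, and use $\int_0^hs\,\partial_sT_s\,\dd s=\int_0^h(T_h-T_s)\,\dd s$. This gives
\[
\mu^*(T_h\phi-\phi)\simeq-\int_0^h\mu^*\big(b\cdot T_s\nabla\phi+\tfrac12\dv a\cdot(T_h-T_s)\nabla\phi\big)\dd s.
\]
Finally, the Taylor formula gives $\mu^*(Q\phi-T_h\phi)\simeq h\mu^*(b\cdot T_h\nabla\phi)$. Adding the two relations proves the lemma.
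\end{proof}

To cancel this defect we solve a discrete Poisson equation for Brownian motion. The Fourier multiplier below is one minus the spectral multiplier of \cite{PW}, after rescaling. Representing it by a random time lets us dispense with reversibility. Let $\tau$ be independent of $(X_0,B)$, with density $(p+1)(1+t)^{-p-2}$ on $(0,\infty)$. Then $\tau$ is tame.

\begin{lemma}\label{kernel}
There is a bounded measurable function $\omega$ on $\R^m$ such that, for all bounded continuous $\chi$,
\[
\E\big[\omega(B_\tau)\big(\chi(B_{\tau+1})-\chi(B_\tau)\big)\big]=\int_0^1\E[\chi(B_1)-\chi(B_\theta)]\,\dd\theta.
\]
\end{lemma}

\begin{proof}
Let $\gamma_t$ be the density of $B_t$. Its Fourier transform at $\eta$ is $e^{-t\lambda}$, where $\lambda=|\eta|^2/2$. The function $\lambda^{-1}-(1-e^{-\lambda})^{-1}$ is smooth and bounded on $[0,\infty)$, with bounded derivatives. Its product with $e^{-\lambda}$ is therefore the Fourier transform of a real Schwartz function $k_1$. Put $k=k_1+\int_0^1\gamma_\theta\,\dd\theta$. Then
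\[
\hat k=\frac1\lambda-\frac1{e^\lambda-1},\qquad\hat k\,(e^{-\lambda}-1)=e^{-\lambda}-\frac{1-e^{-\lambda}}\lambda.
\]
That is, $k*\gamma_1-k=\gamma_1-\int_0^1\gamma_\theta\,\dd\theta$.

The density $k_0$ of $B_\tau$ is at least $c\int_0^1\gamma_\theta\,\dd\theta$. The contribution of $1+|x|^2\le\tau\le2+2|x|^2$ shows that also $k_0(x)\ge c(1+|x|)^{-2p-2-m}$. So $\omega=k/k_0$ is bounded and has the required property.
\end{proof}

Define
\[
\bar X=X_{\tau h},\qquad\Psi=-v(X_0)\,\omega(h^{-1/2}B_{\tau h}),\qquad\tilde X=\bar X+h\Psi,\qquad\tilde\mu=\Law(\tilde X).
\]
Then $\bar X\sim\mu^*$ and $\Psi$ is tame. Let $\hat b,\hat a$ be the convolutions of $b,a$ with a standard mollifier of radius $h$. We have $\hat a\ge\underline aI$ and
\begin{equation}\label{moll}
h^{-1}\big(|\hat b-b|+|\hat a-a|\big)+|\nabla\hat b|+|\nabla\hat a|+h\big(|\nabla^2\hat b|+|\nabla^2\hat a|\big)\le C\Lambda.
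\end{equation}
Put $\hat m(x)=x+h\hat b(x)$. Let $\hat Q$ be the kernel $N(\hat m(x),h\hat a(x))$, with density $\hat Q(x,y)$. The corrected measure is
\[
\mu_h=\tilde\mu\hat Q.
\]
It has a smooth positive density $\rho_h$.

\begin{lemma}\label{corrected}
For $p$ large, $\mu_h$ is the law of an admissible point, and $\tilde\mu(\hat Q\phi-\phi)\simeq0$.
\end{lemma}

\begin{proof}
Let $w'=B_{(\tau+1)h}-B_{\tau h}$, which is independent of $(\bar X,\Psi)$. Put $\bar X'=\bar X+hb(\bar X)+\sigma(\bar X)w'$, so that $\bar X'=X_{(\tau+1)h}+\mathcal O(h)$.

Given $(\bar X,\Psi)$, compare the Gaussian law of $\bar X'+h\Psi$ with $\hat Q(\tilde X,\cdot)$. By \eqref{moll}, their means and their covariances differ by $\mathcal O(h^2)$. Interpolate linearly to obtain $N(m_\theta,ha_\theta)$, $0\le\theta\le1$, and realize this law as
\[
Z_\theta=m_\theta+a_\theta^{1/2}a(\bar X)^{-1/2}\sigma(\bar X)w'.
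\]
The matrix square root is Lipschitz on $\{S\ge\underline aI\}$, so $Z_\theta=\bar X'+\mathcal O(h)$ is admissible. Since $Z_1\sim\mu_h$, the first assertion follows. Moreover,
\[
\frac{\dd}{\dd\theta}\E\phi(Z_\theta)=\E\big[\dot m_\theta\cdot\nabla\phi(Z_\theta)+\tfrac h2\dot a_\theta:\nabla^2\phi(Z_\theta)\big]
\]
is negligible. Hence $\tilde\mu(\hat Q\phi)\simeq\E\phi(\bar X'+h\Psi)$, and the Taylor formula gives
\[
\tilde\mu(\hat Q\phi-\phi)\simeq\mu^*(Q\phi-\phi)+h\E\big[\Psi\cdot(\nabla\phi(\bar X')-\nabla\phi(\bar X))\big].
\]
Moving the arguments of $\nabla\phi$ by $\mathcal O(h)$ changes the last term by a negligible functional. By \eqref{strong}, we may thus replace $\bar X'$ by $X_0+\sigma(X_0)B_{(\tau+1)h}$ and $\bar X$ by $X_0+\sigma(X_0)B_{\tau h}$. Conditioning on $X_0$ and using Lemma \ref{kernel} with Brownian scaling, the term becomes
\[
-\int_0^h\mu^*\big(v\cdot(T_h-T_s)\nabla\phi\big)\,\dd s.
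\]
Lemma \ref{defect} completes the proof.
\end{proof}

\subsection{The Coupling}

Next we realize a negligible functional as a small change in the law of the Gaussian increment. The following lemma transfers derivatives of $\hat Q$ from one starting point to a nearby one.

\begin{lemma}\label{shift}
Let $x$ and the tensors $c_0,\dots,c_4$ be tame, let $x'=x+\mathcal O(h)$, and let
\begin{equation}\label{form}
\varrho(y)=\sum_{j=0}^4h^{j/2}c_j:\nabla_y^j\hat Q(x',y).
\end{equation}
Define $z$ by $y=\hat m(x)+\sqrt h\,\hat a(x)^{1/2}z$. There are a tame $\Theta\ge1$ and a decomposition $\varrho=u\,\hat Q(x,\cdot)+\varrho'$ such that, for every $n\ge1$,
\[
|u|\le C\min\{\Theta(1+|z|)^4,\,h^{-3/4}\},\qquad\int(1+|y|)^n|\varrho'(y)|\,\dd y\le C_nh^n\Theta^{5n+1}.
\]
\end{lemma}

\begin{proof}
Define $z'$ in the same way as $z$, with $x'$ in place of $x$. By ellipticity and \eqref{moll}, we can choose a tame $\Theta\ge1$ such that
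\begin{gather*}
|z'-z|\le\Theta\sqrt h(1+|z|),\qquad|\log\det\hat a(x)-\log\det\hat a(x')|\le\Theta h,\\
1+|y|\le\Theta(1+|z'|),\qquad|\varrho(y)|\le\Theta(1+|z'|)^4\hat Q(x',y).
\end{gather*}
The first line gives $\hat Q(x',y)\le\exp(\Theta\sqrt h(1+|z|)^2)\,\hat Q(x,y)$.

On the set $\{\Theta\le h^{-1/4},\ 1+|z|\le h^{-1/8}\}$ put $u=\varrho/\hat Q(x,\cdot)$, and elsewhere put $u=0$. On this set the exponent above is at most $1$ and $|z'-z|\le1$, which gives the bound on $u$. Off this set, either $\Theta>h^{-1/4}$ or, for $h\le1/16$, $1+|z'|\ge h^{-1/8}/2$. The indicator of the complement is therefore at most
\[
h^n\Theta^{4n}+h^n(2+2|z'|)^{8n}.
\]
Since $z'$ is standard Gaussian under $\hat Q(x',y)\dd y$, the bound on $\varrho'$ follows.
\end{proof}

\begin{theorem}\label{shadow}
Let $r\ge2$, let $p$ be large and let $h$ be small. Then
\begin{equation}\label{sh1}
\W_r(\mu_h,\mu^*)\le Ch,\qquad\mu_h(|\nabla\log\rho_h|^r)\le C.
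\end{equation}
Moreover, there are $\xi,\xi'\sim\mu_h$ and $w\sim N(0,hI_m)$, with $w$ independent of $\xi$, such that
\begin{equation}\label{sh2}
\xi'=\Phi(\xi,\mu^*,w)+e,\qquad\|e\|_r\le Ch^{3/2},\qquad\|\E[e|\xi]\|_r\le Ch^2.
\end{equation}
\end{theorem}

\begin{proof}
The first bound in \eqref{sh1} is contained in Lemma \ref{corrected}. We shall use the identity
\begin{equation}\label{dx}
\partial_{x_j}\hat Q=-\partial_{y_j}\hat Q-h\,\partial_j\hat b\cdot\nabla_y\hat Q+\tfrac h2\,\partial_j\hat a:\nabla_y^2\hat Q.
\end{equation}

\emph{Step 1: an equation for $\rho_h$.} Write $\tilde\mu(\hat Q\phi-\phi)$ in the form \eqref{negl}. By a cutoff, this identity extends to $\phi=\hat Q\psi$ with $\psi\in C_c^\infty$, since then $|\phi|+|\nabla\phi|+|\nabla^2\phi|\le C_\psi\Lambda^2$. Gluing along the points of law $\mu^*$, we obtain $\xi\sim\mu_h$ with $Z=\xi+\mathcal O(h)$. The identity now reads
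\begin{equation}\label{rhoh}
\rho_h=\E\big[\hat Q(\xi,\cdot)-h\varrho\big],\qquad\varrho(y)=h\,(G\cdot\nabla_x+H:\nabla_x^2)\hat Q(Z,y).
\end{equation}
By \eqref{dx} and \eqref{moll}, $\varrho$ has the form \eqref{form} with $x'=Z$. Also
\begin{equation}\label{mom}
\int\varrho\,\dd y=0,\qquad\int y\varrho\,\dd y=h\,(G\cdot\nabla+H:\nabla^2)\hat m(Z)=\mathcal O(h).
\end{equation}
Apply Lemma \ref{shift} with $x=\xi$ and $n\ge2r$, and put $\bar u=u+\int\varrho'\dd y$. Then $\int\bar u\,\hat Q(\xi,y)\dd y=0$, and $|h\bar u|\le Ch^{1/4}\le1/2$. For $p$ large,
\begin{equation}\label{rem}
\Big\|\int(1+|y|)^r\,\big|\varrho-\bar u\,\hat Q(\xi,\cdot)\big|\,\dd y\Big\|_r\le Ch^{2r}.
\end{equation}

\emph{Step 2: proof of \eqref{sh2}.} Regard $\bar u$ as a function of $z$. Conditionally on $(\xi,Z,G,H,\Theta)$, let $(z,z^\sharp)$ be a $\W_r$-optimal coupling of $\gamma$ and $(1-h\bar u)\gamma$. By Lemma \ref{tr}(iii), the conditional $L^r$ norm of $z^\sharp-z$ is at most $Ch\Theta$. Set
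\[
\xi^\sharp=\hat m(\xi)+\sqrt h\,\hat a(\xi)^{1/2}z^\sharp.
\]
Its density is $\E[(1-h\bar u)\hat Q(\xi,\cdot)]$. By \eqref{rhoh}, \eqref{rem} and Lemma \ref{tr}(ii), there is $\xi'\sim\mu_h$ with $\|\xi'-\xi^\sharp\|_r\le Ch^2$. By \eqref{mom} and \eqref{rem},
\[
\|\E[\xi^\sharp|\xi]-\hat m(\xi)\|_r\le Ch^2.
\]
Let $O=a(\xi)^{-1/2}\sigma(\xi)$, so that $OO^T=I_d$. With an independent $z_0\sim N(0,I_m)$, put $w=\sqrt h\,(O^Tz+(I-O^TO)z_0)$. Then $w\sim N(0,hI_m)$ is independent of $\xi$, and $\sigma(\xi)w=\sqrt h\,a(\xi)^{1/2}z$. Hence
\[
\xi^\sharp-\xi-hb(\xi)-\sigma(\xi)w=h(\hat b-b)(\xi)+\sqrt h\,\hat a(\xi)^{1/2}(z^\sharp-z)+\sqrt h\,(\hat a^{1/2}-a^{1/2})(\xi)z.
\]
This vector is $O(h^{3/2})$ in $L^r$, and its conditional mean given $\xi$ is $O(h^2)$ in $L^r$. Together with \eqref{trunc}, this proves \eqref{sh2}.

\emph{Step 3: the second bound in \eqref{sh1}.} From $\rho_h(y)=\E\hat Q(\bar X+h\Psi,y)$ we get
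\[
\partial_j\rho_h(y)=\E\,\partial_{y_j}\hat Q(\bar X,y)+h\int_0^1\E\big[\Psi\cdot\nabla_x\partial_{y_j}\hat Q(\bar X+th\Psi,y)\big]\dd t.
\]
Use \eqref{dx} in both terms, together with $-\E\,\partial_{x_j}\hat Q(\bar X,y)=\E[\partial_j\log\rho(\bar X)\,\hat Q(\bar X,y)]$. After randomizing $t$ and the choice of the term, we find that $\partial_j\rho_h=\E\varrho$ for a new $\varrho$ of the form \eqref{form}, with $x'=\tilde X+\mathcal O(h)$.

Lemma \ref{shift} with $x=\tilde X$ gives $\partial_j\log\rho_h=S_1+S_2$, where
\[
S_1=\E[u\,\hat Q(\tilde X,\cdot)]/\rho_h,\qquad S_2=\E\varrho'/\rho_h.
\]
The function $S_1$ is a conditional expectation of $u$, so it is bounded in $L^{2r}(\mu_h)$. Also $\mu_h(|S_2|)\le Ch^r$. Direct differentiation of the Gaussian kernel bounds $\partial_j\log\rho_h$, and hence $S_2$, by $Ch^{-1/2}$ in $L^{2r}(\mu_h)$. Thus
\[
\mu_h(|S_2|^r)^2\le\mu_h(|S_2|)\,\mu_h(|S_2|^{2r-1})\le C.\qedhere
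\]
\end{proof}

\section{Approximation of Invariant Measure}\label{s5}

\subsection{The First-order Convergence Rate}

For independent $X^1,\dots,X^M$ with law $\mu^*$, define
\[
\epsilon_{M,q}=\Big\|\W_2\Big(\frac1M\sum_{i=1}^M\delta_{X^i},\mu^*\Big)\Big\|_q.
\]
Since $\W_2\le\W_q$, this is at most a constant times the term $\Upsilon_M^{1/q}$ in \eqref{old}. For instance, \cite[Theorem 1]{FG} gives $\epsilon_{M,q}\le CM^{-1/d}$ if $d>2q$ and $p>2q$.

\begin{theorem}\label{main1}
Let Assumptions \ref{A1}--\ref{A4} hold with $2\le q<p_0$ and $p\ge p_*(\alpha,\kappa,p_0,q)$. There are $h_0,C>0$ such that
\[
\W_q(\nu^{h,M},\mu^*)\le C(h+\epsilon_{M,q})\qquad\text{for all }h\in(0,h_0],\ M\ge1.
\]
Assumption \ref{A4} is needed only at $\mu=\mu^*$.
\end{theorem}

\begin{proof}
Iterating the conditional law of $(w,\xi')$ given $\xi$ in Theorem \ref{shadow}, we construct $M$ independent stationary chains
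\[
\xi^i_{k+1}=\Phi(\xi^i_k,\mu^*,w^i_k)+e^i_k,\qquad\xi^i_k\sim\mu_h.
\]
The $w^i_k$ are independent Gaussian increments, each independent of the past. Relative to the past, $[e^i_k]_q\le Ch$.

Drive \eqref{tem} by these increments, starting from an independent sample of its invariant measure. Put $u_k=\max_i\|Y^i_k-\xi^i_k\|_q$. By \eqref{sh1} and \eqref{trunc},
\[
\|\W_2(\cL_k,\mu^*)\|_q\le u_k+Ch+\epsilon_{M,q}.
\]
Lemma \ref{contr} and the Young inequality give
\begin{align*}
u_{k+1}^2&\le(1-\beta_1h)u_k^2+\beta_2h(u_k+Ch+\epsilon_{M,q})^2+Ch^3\\
&\le\Big(1-\frac{\beta_1-\beta_2}2h\Big)u_k^2+Ch(h+\epsilon_{M,q})^2.
\end{align*}
Therefore $\W_q(\nu^{h,M},\mu_h)\le\limsup_ku_k\le C(h+\epsilon_{M,q})$. Now use \eqref{sh1}.
\end{proof}

\subsection{The Sharp Rate in the Particle Number}

Example \ref{ex1} shows that a better rate in $M$ requires more than $\W_2$-Lipschitz dependence on the measure. We say that a vector-valued function $F$ on $\cP_2$ belongs to $\mathcal C(K)$ if, for every $\mu$, there is a Lipschitz function $\ell_\mu$ such that for all $\nu$,
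\[
|F(\nu)-F(\mu)|\le K\W_1(\mu,\nu),\qquad|F(\nu)-F(\mu)-(\nu-\mu)(\ell_\mu)|\le K\W_1^2(\mu,\nu).
\]
For example, $F(\mu)=\hat F(\int k\,\dd\mu)$ belongs to such a class if $k$ is Lipschitz and $\hat F$ has bounded first and second derivatives.

\begin{assp}\label{A5}
For all $x,y\in\R^d$, the functions $f(x,\cdot)$ and $g(x,\cdot)$ belong to $\mathcal C(L)$, and
\[
g(x,\cdot)-g(y,\cdot)\in\mathcal C\big(L(1+|x|^\alpha+|y|^\alpha)|x-y|\big).
\]
\end{assp}

The conditions on $g$ are void if $g$ does not depend on the measure. Under Assumption \ref{A5}, the coefficients seen by one particle fluctuate by $M^{-1/2}$. We shall show that the particle is almost independent of these fluctuations, so that their effect on its law is quadratic. Two lemmas are needed.

\begin{lemma}\label{compare}
Let $2\le r<p_0$, let $p$ be large and let $h$ be small. Suppose that $U'=\Phi(U,\nu,w)+e$ has the same law in $\cP_r$ as $U$, where $\nu$ is deterministic and $w\sim N(0,hI_m)$ is independent of $U$. Then, with $\cG=\sigma(U)$,
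\[
\W_r(\Law(U),\mu^*)\le C\big(h+[e]_r+\W_2(\Law(U),\nu)\big).
\]
\end{lemma}

\begin{proof}
Couple $U$ optimally with $\xi\sim\mu_h$, and draw $w$ independently of the pair. Then draw $U'$ given $(U,w)$, and draw $\xi'$ given $(\xi,w)$ as in Theorem \ref{shadow}. The conditional means of the two errors are unchanged. For $u=\W_r(\Law(U),\mu_h)$, Lemma \ref{contr} gives
\[
u^2\le\|U'-\xi'\|_r^2\le(1-\beta_1h)u^2+\beta_2h\big(u+Ch+\W_2(\Law(U),\nu)\big)^2+Ch(h+[e]_r)^2.
\]
Since $\beta_2<\beta_1$, the assertion follows from this and \eqref{sh1}.
\end{proof}

Fix $q\geq 2$ and put $s=2q$. For random elements $A,A'$ whose laws have densities $\varphi,\varphi'$ with respect to a common measure, define
\[
\HH(A,A')=\|\varphi^{1/s}-(\varphi')^{1/s}\|_{L^s}.
\]
This is a metric on laws, it is at most $2$, and $\HH(A,A')^s\le2\PP(A\ne A')$. The function $|t^{1/s}-1|^s$ is convex, so $\HH$ does not increase when the same Markov kernel is applied to both laws.

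\begin{lemma}\label{hell}
\begin{itemize}
\item[(i)] If $z$ is standard Gaussian and $\Sigma\Sigma^T\ge cI$ with $c>0$, then
\[
\HH(y+\Sigma z,\,y'+\Sigma'z)\le C_c(|y-y'|+|\Sigma-\Sigma'|).
\]
\item[(ii)] Suppose that $\HH((\cE,U),(\cE,\zeta))\le\delta$ for some $\zeta$ independent of the random element $\cE$. Let $U^\circ$ be a copy of $U$ independent of $\cE$, and let $\bar F(x)=\E F(\cE,x)$. Then
\[
\|\E[F(\cE,U)|U]\|_q\le\|\bar F(U)\|_q+C\delta\big(\|F(\cE,U)\|_{2q}+\|F(\cE,U^\circ)\|_{2q}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\Sigma^+=\Sigma^T(\Sigma\Sigma^T)^{-1}$. The two vectors are the images of $z$ and $v+(I+E)z$ under the same affine map, where $v=\Sigma^+(y'-y)$ and $E=\Sigma^+(\Sigma'-\Sigma)$. The $s$th root of the density of $v+(I+E)z$ is a $C^1$ function of $(v,E)$ near $0$, with values in $L^s$. Away from $0$, use $\HH\le2$.

(ii) Since $\HH(U,\zeta)\le\delta$, we have $\HH((\cE,U),(\cE,U^\circ))\le2\delta$. Let $\varphi,\varphi'$ be the densities of these two pairs. For bounded $\chi$,
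\[
\big|\E[(F(\cE,U)-\bar F(U))\cdot\chi(U)]\big|\le s\int|F|\,|\chi|\,\big|\varphi^{1/s}-(\varphi')^{1/s}\big|\,(\varphi+\varphi')^{1-1/s}.
\]
Apply the H\"older inequality with exponents $2q$, $q/(q-1)$ and $2q$. Then take the supremum over $\|\chi(U)\|_{q/(q-1)}\le1$.
\end{proof}

\begin{theorem}\label{main2}
Let Assumptions \ref{A1}--\ref{A5} hold with $2\le q<p_0/2$ and $p\ge p_*(\alpha,\kappa,p_0,q)$. There are $h_0,C>0$ such that
\[
\W_q(\nu^{h,M},\mu^*)\le C\Big(h+\frac1M\Big)\qquad\text{for all }h\in(0,h_0],\ M\ge1.
\]
\end{theorem}

\begin{proof}
Fix $2q<r<r'<p_0$ and put $\e=h^{1/2}+M^{-1/2}$. We must prove a bound $C\e^2$. Take the stationary solution constructed in Corollary \ref{erg}. Let $\cE=(w^1,\dots,w^M)$ be the collection of its noise sequences, and put $\nu=\E\cL_k$. By \eqref{trunc}, $\W_2(\nu,\nu^{h,M})\le Ch^2$.

\emph{Step 1: fluctuations of the empirical measure.} Replace the sequence $w^j$ by an independent copy. This gives a stationary solution $\tilde Y$ with empirical measures $\tilde\cL_k$. The number $u=\max_{i\ne j}\|Y^i_k-\tilde Y^i_k\|_{r'}$ does not depend on $k$. Let $\cL_k'$ be $\tilde\cL_k$ with its $j$th atom moved to $\pi Y^j_k$. Then
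\[
\|\W_2(\cL_k,\cL_k')\|_{r'}\le u,\qquad\|\W_1(\cL_k',\tilde\cL_k)\|_{r'}\le C/M.
\]
For $i\ne j$, Assumption \ref{A5} gives $\tilde Y^i_{k+1}=\Phi(\tilde Y^i_k,\cL_k',w^i_k)+e$ with $[e]_{r'}\le C/M$. Lemma \ref{contr} yields $u\le C/M$, and so
\begin{equation}\label{resample}
\|\W_1(\cL_k,\tilde\cL_k)\|_{r'}\le C/M.
\end{equation}

Let $F\in\mathcal C(K)$. By \eqref{resample}, the martingale $j\mapsto\E[F(\cL_k)|w^1,\dots,w^j]$ has increments of $L^{r'}$ norm at most $CK/M$. By convexity of $\W_1$, the measure-valued martingale $\nu_j=\E[\cL_k|w^1,\dots,w^j]$ satisfies $\|\W_1(\nu_j,\nu_{j-1})\|_2\le C/M$. The linear term in the expansion of $F(\nu_j)$ at $\nu_{j-1}$ has mean zero, so $|\E F(\nu_j)-\E F(\nu_{j-1})|\le CK/M^2$. Summation over $j$ and the Burkholder inequality give
\begin{equation}\label{fluct}
|\E F(\cL_k)-F(\nu)|\le CK/M,\qquad\|F(\cL_k)-F(\nu)\|_{r'}\le CKM^{-1/2}.
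\end{equation}
Write $\delta f_k(x)=f(\pi x,\cL_k)-f(\pi x,\nu)$, and define $\delta g_k$ in the same way. Both obey \eqref{fluct}, uniformly in $x$.

\emph{Step 2: a passive particle.} Let $(w_k)$ be a noise sequence independent of $\cE$. As in Corollary \ref{erg}, construct the stationary solutions of
\[
U_{k+1}=\Phi(U_k,\cL_k,w_k),\qquad V_{k+1}=\Phi(V_k,\nu,w_k).
\]
They are tame by \eqref{c2}, and $V$ is independent of $\cE$. Use $w$ as the new copy of $w^1$ in Step 1. Then \eqref{resample} and Lemma \ref{contr} give $\|U_k-\tilde Y^1_k\|_{r'}\le C/M$. Thus
\begin{equation}\label{passive}
\W_{r'}(\Law(U_k),\nu^{h,M})\le C/M,\qquad\W_2(\Law(U_k),\nu)\le C\e^2.
\end{equation}
By independence and \eqref{fluct}, $V_{k+1}=\Phi(V_k,\cL_k,w_k)+e$ with $[e]_{r'}\le C\e$. Hence $\|U_k-V_k\|_{r'}\le C\e$. Lemma \ref{compare}, applied to $V$, now gives
\begin{equation}\label{crude}
\W_{r'}(\Law(V_k),\mu^*)+\W_2(\nu,\mu^*)\le C\e.
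\end{equation}
Comparing $U_0$ with $V_0$ by the local Lipschitz bounds and the H\"older inequality, we also get
\begin{equation}\label{dU}
\|\delta f_0(U_0)\|_{2q}+\|\delta g_0(U_0)\|_{2q}\le C\e.
\end{equation}

\emph{Step 3: $\mu_h$ is almost invariant given $\cE$.} Let $\xi\sim\mu_h$, $w$ and $\cE$ be independent. We claim that
\begin{equation}\label{quench}
\big\|\W_r\big(\Law(\Phi(\xi,\cL_k,w)\,|\,\cE),\mu_h\big)\big\|_r\le Ch\e.
\end{equation}
By \eqref{crude}, the second bound in \eqref{fluct} holds with $\mu^*$ and $CK\e$ in place of $\nu$ and $CKM^{-1/2}$. For $0\le t\le1$ put
\[
A(x)=(gg^T)(\pi x,\cL_k)-a(\pi x),\qquad Z_t(x)=x+hb(\pi x)+\sqrt h\,\big(a(\pi x)+tA(x)\big)^{1/2}z,
\]
where $z\sim\gamma$ is independent. By \eqref{sh2} and \eqref{trunc}, the law of $Z_0(\xi)$ is within $Ch^{3/2}$ of $\mu_h$. The conditional law of $Z_1(\xi)$ is within $Ch\e$ of that of $\Phi(\xi,\cL_k,w)$, in the sense of \eqref{quench}. It remains to compare $Z_0(\xi)$ with $Z_1(\xi)$.

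Condition on $\cE$. Then $\frac{\dd}{\dd t}\E\phi(Z_t(\xi))=\frac h2\E[A(\xi):\nabla^2\phi(Z_t(\xi))]$. As in \eqref{chain}, the chain rule and Gaussian integration by parts give
\[
\E(\partial_j\chi)(Z_t(x))=\partial_{x_j}\E\chi(Z_t(x))+\E[c_j(x,z)\chi(Z_t(x))],
\]
where $|c_j|\le C(\Lambda(x)+|\nabla A(x)|)(1+|z|^2)$. Take $\chi=\partial_i\phi$ and integrate by parts in $x$ against $A_{ij}\rho_h$. We find that $\frac{\dd}{\dd t}\E\phi(Z_t(\xi))=h\E[G_t\cdot\nabla\phi(Z_t(\xi))]$, where
\[
|G_t|\le C\Big(|\nabla A|+|A|\big(|\nabla\log\rho_h|+\Lambda+|\nabla A|\big)\Big)(\xi)\,(1+|z|^2).
\]

Now let $E(x)=g(\pi x,\cL_k)-\sigma(\pi x)$. Apply the fluctuation bound to $g(\pi x,\cdot)$ and, by Assumption \ref{A5}, to its difference quotients in $x$. The Fatou lemma gives
\[
\|E(\xi)\|_{r'}+\|\Lambda(\xi)^{-1}\nabla E(\xi)\|_{r'}\le C\e.
\]
The variable $(|A|+|\nabla A|)(\xi)$ is tame, and it is also bounded by a tame multiple of $(|E|+\Lambda^{-1}|\nabla E|)(\xi)$. Use the H\"older inequality, and \eqref{sh1} with a sufficiently large exponent. This gives $\|G_t\|_r\le C\e$. Lemma \ref{tr}(i) now proves \eqref{quench}.

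\emph{Step 4: $U_0$ is almost independent of $\cE$.} Let $n=\lceil1/h\rceil$. By \eqref{crude}, coupling with $V_{-n}$ produces $\zeta_{-n}\sim\mu_h$, independent of $\cE$, with $\|\zeta_{-n}-U_{-n}\|_r\le C\e$. Using the conditionally optimal couplings in \eqref{quench} and fresh randomness, define recursively
\[
\zeta_{k+1}=\Phi(\zeta_k,\cL_k,w_k)+e_k,\qquad\|e_k\|_r\le Ch\e,\qquad\Law(\zeta_{k+1}|\cE)=\mu_h.
\]
Starting from $\hat U_{-n}=U_{-n}$, set for $-n\le k\le-2$
\[
\hat U_{k+1}=\Phi(\hat U_k,\cL_k,w_k+c_k),\qquad c_k=-\frac1{|k|}\,g(\pi\hat U_k,\cL_k)^+D_k,\qquad D_k=\pi\hat U_k-\pi\zeta_k.
\]
With $D_k'=\Phi(\hat U_k,\cL_k,w_k)-\Phi(\zeta_k,\cL_k,w_k)$, we have
\[
\hat U_{k+1}-\zeta_{k+1}=(1-|k|^{-1})D_k'+|k|^{-1}(D_k'-D_k)-e_k.
\]
Put $u_j=\|\hat U_{-j}-\zeta_{-j}\|_r$. Lemma \ref{contr} gives $\|D'_{-j}\|_r\le u_j$. Assumption \ref{A1} and \eqref{glip} give $\|D_{-j}'-D_{-j}\|_r\le Ch^{(1-\kappa)/2}u_j\le u_j/4$. Hence
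\[
u_{j-1}\le\Big(1-\frac3{4j}\Big)u_j+Ch\e\le\Big(\frac j{j+1}\Big)^{3/4}u_j+Ch\e.
\]
Divide by $j^{3/4}$ and sum. This gives $u_j\le C\e(jh)^{3/4}$ for $1\le j\le n$. In particular,
\begin{equation}\label{energy}
u_1\le C\e h^{3/4},\qquad\frac1h\sum_k\|c_k\|_r^2\le C\e^2h^{1/2}\sum_{j\le n}j^{-1/2}\le C\e^2.
\end{equation}

Let $\tilde c_k=c_k\mathbf 1_{\{\sum_{l\le k}|c_l|^2\le h\}}$, which is known before $w_k$ is drawn. Let $\tilde U$ be the chain with this control. By \eqref{energy} and the Markov inequality, $\PP(\tilde U_{-1}\ne\hat U_{-1})\le C\e^s$. Put
\[
\ell=-\frac1h\sum_k\tilde c_k\cdot w_k-\frac1{2h}\sum_k|\tilde c_k|^2.
\]
Under $e^\ell\PP$, the vectors $w_k+\tilde c_k$ are independent $N(0,hI_m)$ increments, independent of $(\cE,U_{-n})$. So the law of $(\cE,\tilde U_{-1})$ under $e^\ell\PP$ is the law of $(\cE,U_{-1})$ under $\PP$. Since $\sum|\tilde c_k|^2\le h$, every moment of $e^\ell$ is bounded. The H\"older and Burkholder inequalities then give
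\[
\|e^{\ell/s}-1\|_s\le\big(\E[|\ell|^s(1+e^\ell)]\big)^{1/s}\le C\|\ell\|_r\le C\e.
\]
It follows that $\HH((\cE,U_{-1}),(\cE,\hat U_{-1}))\le C\e$.

Apply one uncontrolled step to both pairs. Then compare $\Phi(\hat U_{-1},\cL_{-1},w_{-1})$ with $\zeta=\Phi(\zeta_{-1},\nu,w_{-1})$, using Lemma \ref{hell}(i) conditionally on $(\cE,\hat U_{-1},\zeta_{-1})$. We obtain
\begin{equation}\label{indep}
\HH((\cE,U_0),(\cE,\zeta))\le C\e+C\big(h^{-1/2}u_1+\|\delta f_{-1}(\zeta_{-1})\|_s+\|\delta g_{-1}(\zeta_{-1})\|_s\big)\le C\e.
\end{equation}
The variable $\zeta$ is independent of $\cE$.

\emph{Step 5: averaging the fluctuations.} Lemma \ref{hell}(ii), together with \eqref{fluct}, \eqref{dU} and \eqref{indep}, gives
\begin{equation}\label{drift}
\|\E[\delta f_0(U_0)|U_0]\|_q\le C\e^2.
\end{equation}
For the diffusion, put $J(x)=\delta g_0(x)\mathbf 1_{\{|\delta g_0(x)|\le1\}}$. Since $|\delta g_0-J|\le|\delta g_0|^2$,
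\[
\sup_x|\E J(x)|+\|(\delta g_0-J)(U_0)\|_q\le C\e^2.
\]
Let $\Sigma=g(\pi U_0,\nu)$, $z=h^{-1/2}w_0$ and $z_t=z+t\Sigma^+J(U_0)z$. Then $|z_t|\le C|z|$ for $0\le t\le1$. By Lemma \ref{hell}(i) and \eqref{indep},
\[
\HH((\cE,U_0,z_t),(\cE,\zeta,z))\le C\e.
\]
Apply Lemma \ref{hell}(ii) to the variable $(U_0,z_t)$ and the function $(x,y)\mapsto J(x)y$. Since also $\|J(U_0)(z_t-z)\|_q\le C\e^2$, we get
\[
\|\E[J(U_0)z\,|\,U_0,z_t]\|_q\le C\e^2.
\]

Now apply Lemma \ref{tr}(i), conditionally on $U_0$, to the curve $\Sigma z_t=(\Sigma+tJ(U_0))z$. It couples $\Sigma z_1$, at $L^q$ distance $C\e^2$, with a vector whose conditional law is $N(0,\Sigma\Sigma^T)$. This vector can be written as $\Sigma\tilde z$, with $\tilde z$ standard Gaussian and independent of $U_0$. Thus
\[
U_1=\Phi(U_0,\nu,\sqrt h\,\tilde z)+e,\qquad e=h\,\delta f_0(U_0)+\sqrt h\big((\Sigma+\delta g_0(U_0))z-\Sigma\tilde z\big).
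\]
The second part of $e$ has $L^q$ norm at most $C\sqrt h\,\e^2$, and it has mean zero given $U_0$. By \eqref{dU} and \eqref{drift},
\[
[e]_q\le C(\sqrt h\,\e+\e^2)\le C\e^2.
\]
Lemma \ref{compare} and \eqref{passive} complete the proof.
\end{proof}

The contraction in the proof of Corollary \ref{erg} turns both theorems into non-asymptotic estimates.

\begin{cor}
Start \eqref{tem} from independent samples of $\mu_0\in\cP_q$. Under the conditions of Theorem \ref{main2},
\[
\W_q(\Law(Y^1_k),\mu^*)\le C(h+M^{-1})+C\big(1+\W_q(\mu_0,\delta_0)\big)e^{-(\beta_1-\beta_2)kh/2},\qquad k\ge0.
\]
Under the conditions of Theorem \ref{main1}, the same bound holds with $\epsilon_{M,q}$ in place of $M^{-1}$.
\end{cor}

\section{Examples}\label{s6}

The first example illustrates the scope of Theorem \ref{main2}. The other three give lower bounds. In those three, $\alpha=0$, the scheme is the ordinary Euler scheme, and the lower bounds for $\W_2$ hold a fortiori for $\W_q$.

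\begin{expl}
Let $d=m=1$ and
\[
f(x,\mu)=-\lambda x-x^3+\int|x-y|\,\mu(\dd y),\qquad g(x,\mu)=2+|x|^{3/2}+\int\sin(x-y)\,\mu(\dd y).
\]
Assumptions \ref{A1}, \ref{A4} and \ref{A5} hold with $\alpha=2$. Assumption \ref{A2} holds for every $p$, because $x^4$ dominates $g^2$ at infinity. We have
\[
2(x-y)(x^3-y^3)\ge(x^2+y^2)|x-y|^2,\qquad\big||x|^{3/2}-|y|^{3/2}\big|^2\le\tfrac94(|x|+|y|)|x-y|^2.
\]
Hence Assumption \ref{A3} holds with $p_0=2q+1$ once $\lambda$ exceeds a constant depending on $q$. The error in $\W_q$ is then $O(h+1/M)$.
\end{expl}

\begin{expl}[Theorem \ref{main1} is sharp]\label{ex1}
Let $d=m\ge2$, $g=\sqrt2I$ and $f(x,\mu)=-x+\frac14\W_2(\mu,\gamma)\mathbf e_1$, where $\mathbf e_1$ is the first coordinate vector. Assumptions \ref{A1}--\ref{A4} hold for all $p,p_0$, and $\mu^*=\gamma$. At equilibrium $Y^i_k=O^i_k+S_k\mathbf e_1$. Here the $O^i_k$, $1\le i\le M$, are independent with law $N(0,(1-h/2)^{-1}I)$, and
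\[
S_{k+1}=(1-h)S_k+\tfrac h4\W_2(\cL_k,\gamma),\qquad S_k\ge0.
\]
The mean of the first coordinate and the variance of the second show that $\W_2(\nu^{h,M},\gamma)\ge\max\{\E S_0,h/4\}$. If $\gamma^M$ is the empirical measure of $M$ independent samples of $\gamma$, then
\[
4\E S_0=\E\W_2(\cL_0,\gamma)\ge\E\W_2(\gamma^M,\gamma)-\E S_0-Ch.
\]
The variable $\W_2(\gamma^M,\gamma)$ is an $M^{-1/2}$-Lipschitz function of the sample, and it dominates the norm of the sample mean. Gaussian concentration therefore gives $\epsilon_{M,q}\le C\E\W_2(\gamma^M,\gamma)$. Consequently $\W_2(\nu^{h,M},\mu^*)\ge c(h+\epsilon_{M,q})$.
\end{expl}

\begin{expl}[Theorem \ref{main2} is sharp]
Let $d=m=1$, $g=\sqrt2$ and $f(x,\mu)=-x+\frac12\int y\,\mu(\dd y)$. Assumptions \ref{A1}--\ref{A5} hold for all $p,p_0$, and $\mu^*=N(0,1)$. Separating the particle average from the deviations shows that $\nu^{h,M}$ is a centered Gaussian law with variance
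\[
\frac{1-1/M}{1-h/2}+\frac{2/M}{1-h/4}\ge1+\frac h2+\frac1M.
\]
Thus $\W_2(\nu^{h,M},\mu^*)\ge c(h+1/M)$.
\end{expl}

\begin{expl}[Ellipticity cannot be dropped]
Let $d=2$ and $m=1$. For a nonzero $u\in C_c^\infty(\R)$, take
\[
f(x)=\begin{pmatrix}-x_1\\-x_2+u(x_1)-x_1u'(x_1)+\frac12u''(x_1)\end{pmatrix},\qquad g(x)=\begin{pmatrix}1\\u'(x_1)\end{pmatrix}.
\]
Given $p_0$, Assumptions \ref{A1}--\ref{A3} hold for all $p$ after $u$ is multiplied by a small constant. The Lipschitz function $D(x)=x_2-u(x_1)$ satisfies $\dd D(X_t)=-D(X_t)\dd t$. Hence $D=0$ $\mu^*$-a.e.

For the stationary Euler chain, the Taylor formula gives $D(Y_{k+1})=(1-h)D(Y_k)-\theta_k$, where
\[
\big\|\theta_k-\tfrac12u''(Y_{k,1})(w_k^2-h)\big\|_2\le Ch^{3/2},\qquad\|\E[\theta_k|Y_k]\|_2\le Ch^2.
\]
Since the first coordinate $Y_{k,1}$ has law $N(0,1/(2-h))$, we have $\E\operatorname{Var}(\theta_k|Y_k)\ge ch^2$ for small $h$. So $\delta=\|D(Y_k)\|_2$ satisfies
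\[
\delta^2\ge(1-h)^2\delta^2-Ch^2\delta+ch^2.
\]
This forces $\delta\ge c'\sqrt h$, and therefore $\W_2(\nu^{h,M},\mu^*)\ge c''\sqrt h$ for every $M$.
\end{expl}

\appendix
\section{Proof of the Density Estimate}\label{app}

We use two classical facts; see \cite[Sections 1.6--1.7]{BKRS} and \cite[Theorem 8.20]{GT}.
\begin{itemize}
\item[(a)] Let $a$ be locally Lipschitz and positive definite, and let $b$ be locally bounded. Every probability solution of the stationary Fokker--Planck equation has a positive continuous density, which lies in $W^{1,s}_{\rm loc}$ for all $s<\infty$.
\item[(b)] Let $u>0$ solve $\dv(\tilde a\nabla u+\tilde cu)=0$ weakly in $\{|y|<8\}$. Suppose that $\frac12I\le\tilde a\le2I$, that $\tilde a$ is $1$-Lipschitz, and that $|\tilde c|\le1$. Then
\[
\sup_{|y|<2}u\le C_d\inf_{|y|<2}u,\qquad\|\nabla u\|_{L^s(|y|<1)}\le C_{d,s}\sup_{|y|<2}u.
\]
\end{itemize}

\begin{proof}[Proof of Lemma \ref{score}]
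By (a), the density $\rho$ exists and solves $\dv(a\nabla\rho+c\rho)=0$, where $c=\dv a-2b$. For a small constant $\delta>0$ put
\[
S_x=\delta\Lambda(x)^{-3/2}a(x)^{1/2},\qquad E_x=\{x+S_xy:|y|<1\}.
\]
Then $|S_x|\le C\delta/\Lambda(x)$. The function $u(y)=\rho(x+S_xy)$ solves the equation in (b) with
\[
\tilde a(y)=a(x)^{-1/2}a(x+S_xy)a(x)^{-1/2},\qquad\tilde c(y)=\delta\Lambda(x)^{-3/2}a(x)^{-1/2}c(x+S_xy).
\]
Here $\tilde a(0)=I$. On $\{|y|<8\}$ we have $|\nabla\tilde a|+|\tilde c|\le C\delta$ and $\Lambda(x+S_xy)/\Lambda(x)=1+O(\delta)$, uniformly in $x$. For small $\delta$, fact (b) therefore gives
\begin{equation}\label{loc}
\frac1{|E_x|}\int_{E_x}|\nabla\log\rho|^s\rho\,\dd x'\le C\Lambda(x)^{3s/2}\rho(x).
\end{equation}
The same bounds, centered at $x'$, show that $|S_{x'}^{-1}(x-x')|<1/2$ implies $x'\in E_x$ and $|E_x|\le C|E_{x'}|$. Hence $\int\mathbf 1_{\{x'\in E_x\}}|E_x|^{-1}\dd x$ is bounded below by a positive constant, uniformly in $x'$. Integrating \eqref{loc} over $x$ proves the lemma.
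\end{proof}

\end{document}
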